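\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Quasisymmetric robustness: a short proof]
{A short proof of the quasisymmetric robustness of the Collet-Eckmann condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila and Moreira proved that, after any quasisymmetric change of parameter,
almost every real quadratic map is either regular or Collet-Eckmann with
polynomial recurrence of the critical orbit. We give a short proof. Its main
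step shows that a summable parameter is Collet-Eckmann as soon as it is not
too well approximated by superattracting parameters.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This note is about the maps $f_a(x)=a-x^2$ with $-1/4\le a\le 2$. A parameter
is \emph{regular} if $f_a$ has an attracting cycle.

Avila and Moreira showed in \cite{AM2} that Lebesgue almost every non-regular
parameter is Collet-Eckmann and has a polynomially recurrent critical orbit.
Other analytic families are related to the quadratic one by quasisymmetric
holonomies \cite{ALM}, which may be singular. For this reason they proved in
\cite{AM1} (see also the appendix of \cite{AM3}) that the result survives any
quasisymmetric change of parameter. We give a new proof of their two theorems.

Let $h:\R\to\R$ be quasisymmetric, and let $\mu(X)=|h(X)|$ be Lebesgue measure
in the new parameter. Let $\kappa\ge1$ be an exponent for $h$ as in
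\eqref{qs} below.

\begin{thmA}
For $\mu$-almost every non-regular parameter $a$, the map $f=f_a$ is
Collet-Eckmann:
\[
\liminf_{n\to\infty}\frac{\ln|Df^n(f(0))|}{n}>0 .
\]
\end{thmA}

\begin{thmB}
For $\mu$-almost every non-regular parameter $a$, the critical orbit of
$f=f_a$ is polynomially recurrent:
\[
0<\frac1\kappa\le\limsup_{n\to\infty}\frac{-\ln|f^n(0)|}{\ln n}\le\kappa<\infty .
\]
\end{thmB}

The explicit bounds come with the proof. For $h=\mathrm{id}$ we can take
$\kappa=1$, and we recover the sharp exponent $1$ of \cite{AM2}.

Like \cite{AM1}, we start from Lyubich's regular or stochastic theorem in its
quasisymmetric form. We take it together with its Martens-Nowicki part, so
that it says that typical non-regular maps are \emph{summable}
(Theorem \ref{input}). Apart from that we use only classical facts about
univalent functions and interval maps. The proof in \cite{AM1} relies on the
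parapuzzle phase-parameter relation of \cite{AM2} and on an inductive
statistical analysis of several classes of branches in the principal nest.
Neither is needed here.

The closest earlier work is that of Gao and Shen \cite{GaS}, to whom the route
from summability to the Collet-Eckmann condition through transversality is
due. They treat Lebesgue measure, in general families, by parameter exclusion
in the manner of Tsujii \cite{T} and with the expansion estimates of \cite{Sh}
for perturbed maps. In our argument there is no parameter exclusion and there
are no binding periods. We impose one Diophantine condition on the parameter,
which is typical for reasons unrelated to dynamics, and then we study the
critical orbit of a single map.

Some of the tools are borrowed. The transversality Lemma \ref{trans} is due to
Levin \cite{Le} (see also \cite{A}), and the proof we include is his Ruelle
operator argument. Cutting the critical orbit backwards, at the moments when a
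pullback meets the critical point, goes back to Nowicki and van Strien
\cite{NvS} and Graczyk and Smirnov \cite{GrS}; Lemma \ref{return} is an
estimate of that kind. Lemma \ref{gaps} is a version of the Marcinkiewicz
integral \cite[Chapter I]{St}.

\section{General definitions}

We write $B(z,r)$ for an open disc in $\C$, and $\ln^+t=\max\{\ln t,0\}$. The
letter $C$ denotes positive constants which may change from line to line. They
may depend on $h$, on $a$ and on other constants already fixed, but not on the
running indices.

\subsection{Quasisymmetric maps}

The only property of $h$ that we use directly is the standard one: there is
$\kappa\ge1$ such that, for all bounded intervals $J\subset I$,
\begin{equation}\label{qs}
\frac1C\left(\frac{|J|}{|I|}\right)^{\kappa}\le\frac{\mu(J)}{\mu(I)}
\le C\left(\frac{|J|}{|I|}\right)^{1/\kappa}.
\end{equation}
We put $\eta=1/(3\kappa)$ and fix an arbitrary $\beta>\kappa$.

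\subsection{Univalent maps}

Let $g$ be univalent on $B(z,r)$, and let $Sg$ be its Schwarzian derivative.
We use Koebe's one-quarter and distortion theorems and the Kraus-Nehari bound
(see \cite{P}):
\begin{itemize}
\item[(K1)] the image of $g$ contains $B(g(z),r|g'(z)|/4)$;
\item[(K2)] for each $\eps>0$ there is $t\in(0,1)$, depending only on $\eps$,
such that $|g'(w)/g'(z)-1|\le\eps$ for $|w-z|\le tr$;
\item[(K3)] $|Sg(z)|\le 6/r^2$.
\end{itemize}

\section{Real quadratic maps}

Let $x_n(b)=f_b^n(0)$, a polynomial in $b\in\C$. For a fixed
$a\in[-1/4,2]$ we write
\[
f=f_a,\qquad x_n=x_n(a),\qquad D_n=Df^{n-1}(x_1)\qquad(n\ge1).
\]
Thus $x_1=a$, $|x_n|\le2$, $D_1=1$ and $D_{n+1}=-2x_nD_n$. We call $a$
\emph{summable} if $\sum 1/|D_n|<\infty$.

\subsection{The regular or stochastic dichotomy}

\begin{thm}[\cite{L1,L2,L3,ALM,MN}]\label{input}
For every quasisymmetric $h$, $\mu$-almost every non-regular parameter is
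summable.
\end{thm}

Here is how this statement is read from the references. By \cite{L2,L3}, in
the quasisymmetric form of \cite{ALM}, $\mu$-almost every non-regular map is at
most finitely renormalizable, has no neutral cycle, and has either a
non-recurrent critical point or only finitely many central returns in its
principal nest. This is also the starting point of \cite{AM1} (see \S3.1.7
there). In the non-recurrent case $|D_n|$ grows exponentially
\cite[Chapter III]{MvS}. In the other case the scaling factors $\sigma_n$ of the
nest decay exponentially \cite{L1}, and it is proved in \cite[\S4]{MN} that
$\sum\sigma_n^{1/2}<\infty$ implies $\sum|D_n|^{-1/2}<\infty$.

Summability alone does not give the Collet-Eckmann condition, as the Fibonacci
map shows.

\subsection{Strategy}

To each time $n$ we attach a number $q_n$, which compares the Koebe space
around $x_n$ with the distance from $x_n$ to $0$. If $q_n$ is large, then $a$ is
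unusually close to a superattracting parameter. For typical $a$ this is rare
(\S\S\ref{measure}--\ref{statistics}). A telescoping sum turns the rarity of
large $q_n$ into exponential growth of $D_n$ (\S\S\ref{hyp}--\ref{main}).

\subsection{Koebe space along the critical orbit}

For the rest of this section $a$ is summable. Then $x_n\neq0$ for $n\ge1$,
$|D_n|\to\infty$, and $d=\inf|D_n|\in(0,1]$.

For $n\ge2$ let $T_n\ni a$ be the maximal open interval of $\R$ on which
$f^{n-1}$ has no critical point. Define
\[
s_n=\dist(x_n,\partial f^{n-1}(T_n)),\qquad q_n=\frac{s_n}{|x_n|},\qquad
\rho_n=\frac{s_n}{|D_n|},\qquad L_n=\ln\frac1{\rho_n}.
\]
All critical values of the polynomial $f^{n-1}$ are real. So the inverse of
$f^{n-1}|T_n$ extends to a univalent map $\phi_n$ on $B(x_n,s_n)$, with
$\phi_n(x_n)=a$ and $\phi_n'(x_n)=1/D_n$.

\begin{lemma}\label{return}
Every $n\ge2$ can be written as $n=m+k$, with $m=m(n)\ge1$ and $k=k(n)\ge1$, so
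that $s_n=|x_n-x_k|$ and
\begin{align}
|x_k|&\le(1+q_n)|x_n|,\label{r1}\\
x_m^2\,|D_{k+1}|&\le 8q_n(1+q_n)\,x_n^2.\label{r2}
\end{align}
In particular $s_n\le4$, $\rho_n\to0$ and $L_n\to\infty$.
\end{lemma}

\begin{proof}
Let $y$ be an endpoint of $T_n$ with $|f^{n-1}(y)-x_n|=s_n$. Then
$f^{m-1}(y)=0$ for some $1\le m<n$. With $k=n-m$ we have $f^{n-1}(y)=x_k$, which
gives $s_n=|x_n-x_k|$ and \eqref{r1}.

For $1\le i<k$ the map $f^{m+i-1}$ does not vanish on $T_n$, so $x_i$ and
$x_{m+i}$ have the same sign. Hence $(x_i+x_{m+i})^2\ge|2x_i|\,|2x_{m+i}|$.
Since $x_1-x_{m+1}=x_m^2$ and $|f(u)-f(v)|=|u+v|\,|u-v|$,
\[
s_n^2=x_m^4\prod_{i=1}^{k-1}(x_i+x_{m+i})^2\ge x_m^4\,|D_k|\,|Df^{k-1}(x_{m+1})|.
\]
The map $f^m\circ\phi_n$ is an inverse branch of $f^{k-1}$ on $B(x_n,s_n)$ which
takes $x_n$ to $x_{m+1}$. It omits $x_1$, because it has no critical point and
$f^{-1}(x_1)=\{0\}$. By (K1),
\[
x_m^2\,|Df^{k-1}(x_{m+1})|\ge s_n/4 .
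\]
Together these give $x_m^2|D_k|\le4s_n=4q_n|x_n|$. Multiplying by $2|x_k|$ and
using \eqref{r1}, we get \eqref{r2}.
\end{proof}

We say that a time $j\ge2$ is \emph{$\tau$-good} if $s_j\ge\tau$. Let
$N_\tau(n)$ be the number of $\tau$-good times $j\le n$.

\begin{lemma}\label{scales}
The following hold, for any $\tau>0$.
\begin{enumerate}
\item If $2\le j<n$, then $\rho_n\le2\rho_j/q_j$.
\item For any $r>0$, at most $1+64/\tau^2$ of the $\tau$-good times $j$ have
$r\le\rho_j<2r$.
\item $N_\tau(n)=O(L_n)$ as $n\to\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $Sf(x)=-3/(2x^2)$. The chain rule for the Schwarzian derivative and
(K3) give
\[
\frac32\sum_{j=1}^{n-1}\frac{D_j^2}{x_j^2}=|Sf^{n-1}(a)|=D_n^2\,|S\phi_n(x_n)|
\le\frac6{\rho_n^2}.
\]
Since $|D_j/x_j|=q_j/\rho_j$, this implies
\begin{equation}\label{schw}
\sum_{j=2}^{n-1}\left(\frac{q_j}{\rho_j}\right)^2\le\frac4{\rho_n^2},
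\end{equation}
and (1) follows. A $\tau$-good time has $q_j\ge\tau/2$. If $n$ is one of the
times counted in (2), each earlier one contributes at least $\tau^2/(16r^2)$ to
the left side of \eqref{schw}, while the right side is at most $4/r^2$. This
proves (2). By (1), the $\tau$-good times $j<n$ satisfy
$\tau\rho_n/4\le\rho_j\le4/d$. This range is covered by $O(L_n)$ intervals
$[r,2r)$, so (3) follows from (2).
\end{proof}

\subsection{From phase to parameter}

\begin{lemma}[Levin]\label{trans}
The number $Q=\sum_{n\ge1}1/D_n$ is not zero.
\end{lemma}

\begin{proof}
The function $\psi(z)=\sum_{n\ge1}D_n^{-1}(z-x_n)^{-1}$ is holomorphic outside
$[-2,2]$ and locally integrable in $\C$. For real $x\neq0$ and
$z\notin\R$, a direct computation gives
\[
\sum_{f(w)=z}\frac1{f'(w)^2}\,\frac1{w-x}
=\frac1{f'(x)}\left(\frac1{z-f(x)}-\frac1{z-a}\right).
\]
Hence $\sum_{f(w)=z}\psi(w)/f'(w)^2=\psi(z)-Q/(z-a)$.

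Suppose that $Q=0$, and let $U=B(0,3)$. Changing variables, we get
$\int_U|\psi|\le\int_{f^{-1}(U)}|\psi|$. As $f^{-1}(U)\subset B(0,\sqrt5)$, the
function $\psi$ vanishes on an annulus, and so everywhere outside $[-2,2]$. But
$x_n\neq a$ for $n>1$, so $it\,\psi(a+it)\to1/D_1=1$ as $t\to0$, by dominated
convergence. This is a contradiction.
\end{proof}

\begin{lemma}\label{phpa}
There is $\theta\in(0,1)$ such that, for all large $n$ and all $u\in\C$ with
$|u|\le\theta\rho_n$, we have $x_j(a+u)\neq0$ for $1\le j<n$, and
\begin{equation}\label{lin}
|x_n(a+u)-x_n-QD_nu|\le\tfrac12|QD_nu| .
\end{equation}
\end{lemma}

\begin{proof}
Let $A=\sum1/|D_j|\ge1$ and $\eps=|Q|/(16A)\le1/16$. Put $F_j=f^{j-1}$. By (K1)
applied to $\phi_n$, the map $F_n$ is univalent on $B(a,\rho_n/4)$. Hence so is
every $F_j$ with $j\le n$, and $F_j$ has no zero there if $j<n$. By (K2) there
is $t\in(0,1/4)$, independent of $n$, such that on the closed disc
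$\Delta=\overline B(a,t\rho_n)$,
\begin{equation}\label{affine}
|F_j(y)-F_j(y')-D_j(y-y')|\le\eps|D_j|\,|y-y'|\qquad(1\le j\le n).
\end{equation}
Take $\theta=t/(2A)$, let $0<|u|\le\theta\rho_n$, and put $r_j=2|u|/|D_j|$. Then
$\sum r_j\le t\rho_n$.

Starting from $y_0=a$, we choose $y_j\in B(y_{j-1},r_j)$, for $1\le j\le n$, with
\[
F_j(y_j)=F_j(y_{j-1})+u .
\]
This is possible by Rouch\'e's theorem. Indeed the closure of $B(y_{j-1},r_j)$
lies in $\Delta$, and on its boundary $F_j(y)-F_j(y_{j-1})-u$ differs from
$D_j(y-y_{j-1})$ by at most $(1+2\eps)|u|<|D_j|r_j$.

By induction $F_j(y_j)=x_j(a+u)$, so $x_j(a+u)\neq0$ for $j<n$. By
\eqref{affine}, $|y_j-y_{j-1}-u/D_j|\le\eps r_j$. With $Q_n=\sum_{j\le n}1/D_j$
this gives
\[
|y_n-a-Q_nu|\le2\eps A|u|,\qquad\text{and also}\qquad|y_n-a|\le2A|u| .
\]
Applying \eqref{affine} to $F_n$ at $y_n$ and $a$, we obtain
\[
|x_n(a+u)-x_n-Q_nD_nu|\le4\eps A|D_nu|=\tfrac14|QD_nu| .
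\]
For large $n$ we have $|Q_n-Q|\le|Q|/4$, and \eqref{lin} follows.
\end{proof}

\section{Two measure theoretical lemmas}\label{measure}

\subsection{Diophantine parameters}

A \emph{center} is a real number $z$ with $x_n(z)=0$ for some $n\ge1$, and the
least such $n$ is its period. For $p\ge1$, let $Z_p$ be the set of centers $z$
which are at distance at least $2^{-p}$ from every other center whose period is
at most that of $z$. Any two points of $Z_p$ are at least $2^{-p}$ apart. This is
all that the next lemma uses about $Z_p$.

Put $\omega_p(a)=2^p\dist(a,Z_p)$. We call $a$ \emph{Diophantine} if
\begin{equation}\label{dioph}
\sum_{p=1}^N\omega_p(a)^{-\eta}=O(N),\qquad\text{and}\qquad
\omega_p(a)\ge p^{-\beta}\ \text{ for all large }p .
\end{equation}

\begin{lemma}\label{typical}
$\mu$-almost every parameter is Diophantine.
\end{lemma}

\begin{proof}
We restrict $\mu$ to $[-1,3)$ and normalize it. Let $\E_p$ be the conditional
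expectation with respect to the dyadic intervals of length $2^{-p}$. For $j\ge1$,
let $U_{p,j}$ be the union of the dyadic intervals of length $2^{-p-j}$ which
meet $\{\omega_p<2^{-j}\}$. Since $Z_p$ is $2^{-p}$-separated, a dyadic interval
of length $2^{-p}$ contains at most nine of them. By \eqref{qs},
\begin{equation}\label{cond}
\E_p\one_{U_{p,j}}\le C2^{-j/\kappa}.
\end{equation}
In particular $\mu\{\omega_p<p^{-\beta}\}\le Cp^{-\beta/\kappa}$, and the
Borel-Cantelli lemma gives the second condition in \eqref{dioph}.

Let $V_{p,j}=\one_{U_{p,j}}-\E_p\one_{U_{p,j}}$. Then
$\|V_{p,j}\|_2^2\le C2^{-j/\kappa}$, and $V_{p,j}$ is orthogonal to $V_{p',j}$
when $p'\ge p+j$. So $\|\sum_{p\le N}V_{p,j}\|_2^2\le CjN2^{-j/\kappa}$. As
$\eta<1/(2\kappa)$, the function
\[
W_N=\sum_{j\ge1}2^{\eta j}\sum_{p\le N}V_{p,j}
\]
satisfies $\|W_N\|_2^2\le CN$. Thus $\sum_i\|2^{-i}W_{2^i}\|_2^2<\infty$, and
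$W_{2^i}=o(2^i)$ almost everywhere. Now
$\omega_p^{-\eta}\le2+2\sum_j2^{\eta j}\one_{U_{p,j}}$, so by \eqref{cond},
\[
\sum_{p\le N}\omega_p^{-\eta}\le CN+2W_N .
\]
This gives the first condition in \eqref{dioph} along $N=2^i$. It then holds for
all $N$, since the sum increases with $N$.
\end{proof}

\subsection{Gaps}

The next lemma is needed only for the lower bound in Theorem B. A \emph{gap} of
a compact set $E\subset\R$ is a bounded component of $\R\setminus E$.

\begin{lemma}\label{gaps}
If $E\subset\R$ is compact, then for $\mu$-almost every $a\in E$,
\[
\sum_{G\text{ a gap of }E}\left(\frac{|G|}{\dist(a,G)}\right)^\beta<\infty .
\]
\end{lemma}

\begin{proof}
Let $\chi_G(a)=|G|/(|G|+\dist(a,G))$. The set $\{\chi_G\ge2^{-i}\}$ is an interval
around $G$ of length at most $2^{i+1}|G|$, so its measure is at most
$C2^{i\kappa}\mu(G)$. Since $\beta>\kappa$, we get
$\int\chi_G^\beta\,d\mu\le C\mu(G)$. The gaps are disjoint, so
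$\sum_G\chi_G(a)^\beta<\infty$ for almost every $a$. For such $a$, all but
finitely many gaps have $|G|\le\dist(a,G)$, and for them
$|G|/\dist(a,G)\le2\chi_G(a)$. It remains to discard the countably many
endpoints of gaps.
\end{proof}

\section{Statistics of close returns}\label{statistics}

From now on $a$ is summable and Diophantine. By Theorem \ref{input} and Lemma
\ref{typical}, this holds for $\mu$-almost every non-regular parameter.

\begin{lemma}\label{rare}
There is $M_0$ such that, as $n\to\infty$,
\[
\sum_{j\le n,\ q_j>M_0}q_j^{\eta}=O(L_n),\qquad\text{and}\qquad q_n=O(L_n^\beta).
\]
\end{lemma}

\begin{proof}
Let $M_0=\max\{4,4/(\theta|Q|)\}$. Let $p_j$ be the least integer with
$2^{-p_j}\le\theta\rho_j/2$, so that $p_j\to\infty$ and $p_j=O(L_j)$. Consider a
large $j$ with $q_j>M_0$, and put
\[
r=\frac{2|x_j|}{|QD_j|}=\frac{2\rho_j}{|Q|q_j}<\frac{\theta\rho_j}2 .
\]
By \eqref{lin}, $|x_j(a+u)-QD_ju|<|QD_ju|$ for $r<|u|\le\theta\rho_j$. By
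Rouch\'e's theorem, the polynomial $x_j(\cdot)$ has exactly one zero $z$ in
$B(a,\theta\rho_j)$, and $|z-a|\le r$. By symmetry $z$ is real. By Lemma
\ref{phpa} its period is $j$, and the disc contains no other center of period at
most $j$. Hence $z\in Z_{p_j}$, and
\[
\omega_{p_j}(a)\le2^{p_j}r\le C/q_j .
\]
If $q_j>M_0$ and $n>j$, then $\rho_n\le\rho_j/2$ by Lemma \ref{scales}(1), so
$p_n>p_j$. Thus the $p_j$ with $j\le n$ and $q_j>M_0$ are distinct and at most
$p_n$. Both assertions now follow from \eqref{dioph}.
\end{proof}

\section{Hyperbolicity}\label{hyp}

Let
\[
\ell_k=1+\ln\frac{|D_{k+1}|}d,\qquad\Lambda_n=\max_{1\le k\le n}\frac k{\ell_k}.
\]
Then $1\le\ell_k\le Ck$ and $\ell_k\to\infty$. The Collet-Eckmann condition says
that $\Lambda_n$ is bounded.

\begin{prop}\label{key}
For each $\eps\in(0,1)$ there are $\tau>0$ and $K>0$ such that, for all large
$n$,
\[
L_n\le2\ell_n\qquad\text{and}\qquad n-1\le K\,N_\tau(n)+\eps\Lambda_{n-1}\ell_n .
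\]
\end{prop}

\begin{proof}
Put $w_j=3\ln q_j$ if $q_j>M$, and $w_j=0$ otherwise. Since
$q^{-\eta}\ln q\to0$ as $q\to\infty$, Lemma \ref{rare} lets us fix $M\ge50/d$ so
that
\begin{equation}\label{budget}
\sum_{j=2}^nw_j\le\frac\eps4L_n\qquad\text{for all large }n .
\end{equation}

\emph{One step.} Let $j\ge2$, and write $m=m(j)$, $k=k(j)$ as in Lemma
\ref{return}. By \eqref{r2},
$\ln(x_j^2/x_m^2)\ge\ell_k-\ln(8e\,q_j(1+q_j)/d)$. With $C_1=\ln(8eM(1+M)/d)$,
this gives
\begin{equation}\label{step}
\ln\frac{x_j^2}{x_m^2}+w_j\ge
\begin{cases}
\ell_k&\text{if }q_j>M,\\
\ell_k+\ln^+(1/q_j)-C_1&\text{if }q_j\le M.
\end{cases}
\end{equation}
Only finitely many $i$ have $\ell_i<C_1$. So we can choose $0<\delta<|x_1|$ such
that $|x_i|\le(1+M)\delta$ implies $\ell_i\ge C_1$. Define
\[
\Phi_i=\ln^+\frac{\delta^2}{x_i^2},\qquad g_j=\Phi_m-\Phi_j+w_j .
\]
We claim that, with $C_2=C_1+\ln(4/\delta^2)$,
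\begin{equation}\label{gain}
g_j\ge0\qquad\text{and}\qquad g_j\ge\ell_k+\ln^+(1/q_j)-C_2 .
\end{equation}
The second inequality follows from \eqref{step}, because
$\Phi_m\ge\ln(\delta^2/x_m^2)$ and $\Phi_j\le\ln(4/x_j^2)$. The first is clear if
$|x_j|\ge\delta$. If $|x_j|<\delta$, then $g_j$ is at least the left side of
\eqref{step}. The right side is positive if $q_j>M$. If $q_j\le M$ it is
non-negative, since $|x_k|\le(1+M)\delta$ by \eqref{r1}, so that $\ell_k\ge C_1$.

\emph{Summing the steps.} The decreasing sequence $n,m(n),m(m(n)),\dots$ ends at
$1$. Let $\Gamma$ be the set of its terms other than $1$. The sums over $\Gamma$
telescope, and $\Phi_1=0$. Hence, by \eqref{budget},
\begin{equation}\label{tele}
\sum_{j\in\Gamma}k(j)=n-1,\qquad
\Phi_n+\sum_{j\in\Gamma}g_j=\sum_{j\in\Gamma}w_j\le\frac\eps4L_n .
\end{equation}
By \eqref{gain} and \eqref{tele},
\[
L_n=\ln\frac{|D_{n+1}|}{2q_nx_n^2}\le\ell_n+g_n+\Phi_n+C\le\ell_n+\frac14L_n+C .
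\]
Since $L_n\to\infty$, we get $L_n\le2\ell_n$ for large $n$.

Now split $\Gamma$ in two. If $\ell_{k(j)}+\ln^+(1/q_j)\ge2C_2$, then
$\ell_{k(j)}\le2g_j$ by \eqref{gain}, so $k(j)\le2\Lambda_{n-1}g_j$. By
\eqref{tele}, the sum of these $k(j)$ is at most
$\frac\eps2\Lambda_{n-1}L_n\le\eps\Lambda_{n-1}\ell_n$.

For the other $j\in\Gamma$ we have $q_j>e^{-2C_2}$ and $\ell_{k(j)}<2C_2$. The
latter bounds $k(j)$ by a constant $K$. By \eqref{r1},
$s_j\ge|x_{k(j)}|\,q_j/(1+q_j)$, which is at least some constant $\tau>0$. So
these times are $\tau$-good, and the sum of their $k(j)$ is at most
$KN_\tau(n)$.
\end{proof}

\section{Main Theorems}\label{main}

\subsection{Proof of Theorem A}

Apply Proposition \ref{key} with $\eps=1/2$. By Lemma \ref{scales}(3),
$N_\tau(n)\le CL_n\le2C\ell_n$ for large $n$. Dividing by $\ell_n$, we get
\[
\frac n{\ell_n}\le C+\frac12\Lambda_{n-1}\qquad\text{for all large }n .
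\]
So $\Lambda_n\le\max\{\Lambda_{n-1},2C\}$ for large $n$, and
$\Lambda=\sup\Lambda_n$ is finite. Therefore
\[
\liminf_{n\to\infty}\frac{\ln|Df^n(f(0))|}n=\liminf_{n\to\infty}\frac{\ell_n}n
\ge\frac1\Lambda>0 .\qed
\]

\begin{cor}\label{dense}
For some $\tau>0$, the $\tau$-good times have positive lower density.
\end{cor}

\begin{proof}
As $\ell_n\le Cn$, we can choose $\eps$ with $\eps\Lambda\ell_n\le n/2$ for all
$n$. Then Proposition \ref{key} gives $KN_\tau(n)\ge n/2-1$ for large $n$.
\end{proof}

\subsection{Proof of Theorem B}

We show that the upper limit in Theorem B lies in $[1/\beta,\beta]$ for
$\mu$-almost every non-regular parameter. The theorem follows by letting
$\beta$ decrease to $\kappa$ along a sequence.

\subsubsection{Upper bound}

Since $L_n\le2\ell_n\le Cn$ for large $n$, Lemma \ref{rare} gives
$1+q_n\le Cn^\beta$. Call $n\ge2$ a \emph{closest return} if $|x_n|\le|x_j|$ for
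all $1\le j<n$. For such $n$, with $k=k(n)$, \eqref{r2} gives
$|D_{k+1}|\le Cn^{2\beta}$. As $k\le\Lambda\ell_k$, this and \eqref{r1} yield
\begin{equation}\label{closest}
k\le C\ln n,\qquad|x_n|\ge C^{-1}n^{-\beta}|x_k| .
\end{equation}
Now $|x_k|=|D_{k+1}|/|2D_k|\ge d\,4^{-k}$, so $|x_n|\ge C^{-1}n^{-C}$ for all
closest returns. The minimum of $|x_j|$ over $1\le j\le n$ is attained at $1$ or
at a closest return, so a bound of this form holds for all $n$.

Applying this bound to $x_k$ in \eqref{closest}, we get
$|x_n|\ge C^{-1}n^{-\beta}(\ln n)^{-C}$ for closest returns, and in the same way
for all $n\ge2$. Hence the upper limit is at most $\beta$.

\subsubsection{Lower bound}

If the upper limit is less than $1/\beta$, then $a$ belongs to one of the compact
sets
\[
E_N=\{b\in[-1/4,2]:\ |x_n(b)|\ge n^{-1/\beta}\text{ for all }n\ge N\}.
\]
Let $a\in E_N$ be summable and Diophantine, with $\min E_N<a<\max E_N$. It is
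enough to show that the series in Lemma \ref{gaps}, for $E=E_N$, diverges at $a$.
We may assume that $a$ is not an endpoint of a gap. Take $\tau$ from Corollary
\ref{dense}, and put $t=\theta\tau|Q|/8$.

A non-repelling cycle would attract the critical orbit, so by Theorem A, which we
proved for every summable Diophantine parameter, $f$ has none. It has no
wandering intervals either, so the iterated preimages of $0$ are dense in its
invariant interval \cite[Chapter II]{MvS}. Choose a finite set $Y$ of such
preimages which is $t$-dense in this interval. Since $0$ is not periodic, each
$y\in Y$ is a simple zero of some $f^i$, $i\ge0$. So it continues to a real zero
$y(b)$ of $f_b^i$, depending continuously on real $b$ near $a$.

Let $n$ be a large $\tau$-good time, and take $y\in Y$ with $|y-x_n|\le t$. By
\eqref{lin}, at the two points $b=a\pm\theta\rho_n/2$ the difference $x_n(b)-x_n$
has opposite signs and absolute value at least $\theta s_n|Q|/4\ge2t$. Hence
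$x_n(b)-y(b)$ changes sign between them. This gives a real $z$ with
\[
|z-a|\le\theta\rho_n/2,\qquad x_{n+i}(z)=0,
\]
where $i$ is bounded independently of $n$.

By \eqref{lin} and $s_n\le4$, the polynomial $x_n(\cdot)$ is bounded by a constant
on $B(a,\theta\rho_n)$, and hence so is $x_{n+i}(\cdot)$. The Schwarz lemma gives
$|x_{n+i}(b)|\le C|b-z|/\rho_n$ on $B(z,\theta\rho_n/2)$. So an interval around
$z$ of length $C^{-1}n^{-1/\beta}\rho_n$ is disjoint from $E_N$. It lies in a gap
$G_n$, and
\[
\dist(a,G_n)\le\rho_n,\qquad\frac1n\le C\left(\frac{|G_n|}{\rho_n}\right)^\beta .
\]
For a fixed gap $G$, Lemma \ref{scales}(2) shows that the sum of $\rho_n^{-\beta}$
over the $\tau$-good $n$ with $\rho_n\ge\dist(a,G)$ is at most
$C\dist(a,G)^{-\beta}$. Summing over all large $\tau$-good times, we obtain
\[
\sum_n\frac1n\le C\sum_{G\text{ a gap of }E_N}
\left(\frac{|G|}{\dist(a,G)}\right)^\beta .
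\]
The left side is infinite by Corollary \ref{dense}. By Lemma \ref{gaps}, the
summable Diophantine parameters in each $E_N$ form a $\mu$-null set. \qed

\end{document}
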